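# A Short Proof of the Wiatowski–Bölcskei Theorems on Deep Convolutional Feature Extraction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep convolutional neural networks are widely used to extract features from signals. Building on work of Mallat, Wiatowski and Bölcskei proved for a general class of such networks that the features become more translation-invariant with depth, and that they have limited sensitivity to deformations of band-limited inputs. Their proof of the deformation bound rests on an integral kernel, Schur's lemma, and an estimate for Jacobian determinants. The shortest alternative known to us integrates the gradient of the signal along segments and changes variables. This paper gives a proof that needs none of these tools. By averaging the triangle inequality over a ball, we show that a deformation of amplitude $r$ changes any square-integrable signal by at most a constant times as much as the worst translation of length at most $r$. Both theorems then follow, at full strength, from the same one-line consequence of Plancherel's formula.

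## I. Introduction

Many classifiers operate on features computed from a signal rather than on the signal itself. For an image of a handwritten character, good features should depend little on where the character sits, and should change only slightly when its strokes are bent. Deep convolutional neural networks (DCNNs), which alternate filtering, non-linearities, and pooling, meet both demands well in practice.

Mallat [1] explained this for networks built from wavelets and the modulus function. Wiatowski and Bölcskei [2] treated general filters, Lipschitz non-linearities, and Lipschitz pooling, and obtained two main results. The first, [2, Theorem 1], says that the effect of a translation on the features decays with depth, at a rate set by the pooling factors. The second, [2, Theorem 2], bounds the effect of a deformation

$$
(F_{\tau,\omega}f)(x):=e^{2\pi i\omega(x)}f(x-\tau(x)) \tag{1}
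$$

of a band-limited signal $f$. Most of the analytic work in [2] goes into the second result.

*Contributions.* We prove both theorems under their original hypotheses. The simplification lies in the second one, which we reduce to the translation estimate already needed for the first. The reduction compares $f(x)$ with $f(x-\tau(x))$ through the values of $f$ on a ball close to both points. The signal is never differentiated, and neither a determinant nor the change-of-variables theorem appears. The tools are the mean value theorem (applied to $\tau$), the definition of Lebesgue measure, and the theorems of Tonelli and Plancherel.

The reduction is valid for every $f\in L^2(\mathbb R^d)$, so it also identifies all signal classes that are deformation-insensitive in the sense of [2]. The two arguments that concern the network itself (Appendices A and B) are condensed from [1], [2], and we claim no novelty for them.

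*Notation.* For $x\in\mathbb R^d$, $|x|$ is the Euclidean norm, $|x|_\infty$ is the maximum norm, and $B(x,r)$ is the open Euclidean ball with center $x$ and radius $r$. Lebesgue measure is denoted by $\mu$, and cubes are closed and axis-parallel. We write $L^2:=L^2(\mathbb R^d)$ and represent its elements by Borel functions. The Fourier transform is $\widehat f(\xi)=\int f(x)e^{-2\pi i\langle x,\xi\rangle}\,\mathrm dx$, and $L^2_R$ consists of the $f\in L^2$ with $\operatorname{supp}\widehat f\subseteq B(0,R)$. We set $(T_tf)(x):=f(x-t)$, $F_\tau:=F_{\tau,0}$, and

$$
\Delta(f,r):=\sup_{|t|\le r}\|T_tf-f\|_2 .
$$

As in [2], $\|\tau\|_\infty:=\sup_x|\tau(x)|$ and $\|D\tau\|_\infty:=\sup_x\max_{i,j}|\partial_j\tau_i(x)|$. A countable family $s=\{s_q\}_q$ in $L^2$ has norm $|||s|||:=(\sum_q\|s_q\|_2^2)^{1/2}$, and $T_t$ acts on it element-wise.

## II. Earlier proofs

We begin by recalling how the deformation bound has been proved so far. Following [2], one first shows that the feature extractor does not increase distances. It then remains to establish

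$$
\|F_{\tau,\omega}f-f\|_2\le C\big(R\|\tau\|_\infty+\|\omega\|_\infty\big)\|f\|_2,\qquad f\in L^2_R, \tag{2}
$$

for $\|D\tau\|_\infty\le\frac1{2d}$.

In [2, Proposition 5], $f$ is written as its convolution with a Schwartz function, which turns the left-hand side of (2) into the output of an integral operator. The kernel is Taylor-expanded, and the hypotheses of Schur's lemma are verified by changes of variables, using a determinant bound from [3].

A shorter route passes through the estimate $\|F_\tau f-f\|_2\le 2\|\tau\|_\infty\|\nabla f\|_2$ of Koller, Großmann, Mönich, and Boche [4] (see also [5], [6]). Its standard derivation starts from

$$
f(x-\tau(x))-f(x)=-\int_0^1\big\langle\nabla f(x-s\tau(x)),\tau(x)\big\rangle\,\mathrm ds. \tag{3}
$$

This is the simplest earlier proof of (2) known to us. It requires the smoothness of $f$, Minkowski's integral inequality, and a change of variables for each map $x\mapsto x-s\tau(x)$, $0\le s\le1$, with the accompanying injectivity and determinant bounds. Bernstein's inequality then leads back from $\nabla f$ to $f$.

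Other signal classes, such as cartoon functions, are handled by separate arguments in [7]. Nicola and Trapasso [5] use Wiener amalgam spaces to treat arbitrary bounded $\tau$. In that generality the error can grow like $(R\|\tau\|_\infty)^{d/2}$, so for $d\ge3$ every proof of (2) must use some further property of $\tau$. Ours uses only that the single map $x\mapsto x-\tau(x)$ does not compress volume too much.

**Remark 1.** The devices we use are classical. Comparing $f(x)$ and $f(y)$ through the intersection of two balls is a step in the usual proof of Morrey's inequality [8, Sec. 5.6.2]. The resulting two-point inequality is a single-scale, gradient-free relative of those of Hajłasz [9]. Crippa and De Lellis [10] evaluate such inequalities along maps of bounded compression in their work on flows. Our covering argument is the textbook proof that a Lipschitz map increases measure by at most a constant factor. What we add is the observation that these devices can replace (3) altogether. We have not found Proposition 2 ii) below in the literature, although so elementary a statement may be known in another context.

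## III. Deep convolutional feature extractors

We next recall the networks of [2].

**Definition 1.** A *module-sequence* $\Omega$ specifies the following data for each $n\in\mathbb N$:

- a countable set $\Lambda_n$, filters $g_\lambda\in L^1\cap L^2$ for $\lambda\in\Lambda_n$, and an output filter $\chi_{n-1}\in L^1\cap L^2$, such that
$$
\|f*\chi_{n-1}\|_2^2+\sum_{\lambda\in\Lambda_n}\|f*g_\lambda\|_2^2\le B_n\|f\|_2^2,\qquad f\in L^2; \tag{4}
$$
- maps $M_n,P_n:L^2\to L^2$ that fix $0$ and have Lipschitz constants $L_n$ and $R_n$, respectively;
- a pooling factor $S_n\ge1$.

It is *admissible* if $\max\{B_n,B_nL_n^2R_n^2\}\le1$ for all $n$.

In [2] the filters also satisfy a lower frame bound. As remarked there, that bound is not needed, so we omit it.

**Definition 2.** Let $D_nf:=S_n^{d/2}f(S_n\,\cdot)$, which is a unitary operator, and set

$$
U_n[\lambda]f:=D_nP_nM_n(f*g_\lambda),\qquad\lambda\in\Lambda_n.
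$$

For a path $q=(\lambda_1,\dots,\lambda_n)\in\Lambda_1^n:=\Lambda_1\times\dots\times\Lambda_n$, let $U[q]:=U_n[\lambda_n]\cdots U_1[\lambda_1]$. The set $\Lambda_1^0$ contains only the empty path, for which $U[q]$ is the identity. The features of layer $n\ge0$ are

$$
\Phi^n_\Omega(f):=\{(U[q]f)*\chi_n\}_{q\in\Lambda_1^n},
$$

and $\Phi_\Omega(f)$ is the family of the features of all layers.

The following facts go back to [1, Proposition 2.5] and, in this generality, to [2].

**Proposition 1.** *Let $\Omega$ be admissible and $f,h\in L^2$. Then $|||\Phi_\Omega(f)|||<\infty$,*

$$
|||\Phi_\Omega(f)-\Phi_\Omega(h)|||\le\|f-h\|_2, \tag{5}
$$

*and, for every $n\ge0$,*

$$
\sum_{q\in\Lambda_1^n}\|U[q]f\|_2^2\le\|f\|_2^2. \tag{6}
$$

*Proof.* See Appendix A. ∎

## IV. Properties of the feature extractor $\Phi_\Omega$

Both theorems rest on one estimate. For $u\in L^2$ and $t\in\mathbb R^d$, Plancherel's formula and $|e^{i\theta}-1|\le|\theta|$ give

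$$
\|T_tu-u\|_2^2\le4\pi^2\int\langle t,\xi\rangle^2|\widehat u(\xi)|^2\,\mathrm d\xi\le4\pi^2|t|^2\int|\xi|^2|\widehat u(\xi)|^2\,\mathrm d\xi. \tag{7}
$$

We apply it to the outputs of the network for Theorem 1, and to the input for Theorem 2.

### A. Vertical translation invariance

Parts i) and ii) of the next statement are [2, Theorem 1], and part iii) is [2, Corollary 1].

**Theorem 1.** *Let $\Omega$ be admissible, and suppose that every $M_n$ and every $P_n$ commutes with all translations. Put $\sigma_n:=S_1\cdots S_n$. The following hold for all $f\in L^2$, $t\in\mathbb R^d$, and $n\in\mathbb N$.*

*i) We have $\Phi_\Omega^n(T_tf)=T_{t/\sigma_n}\Phi^n_\Omega(f)$.*

*ii) If $|\xi|\,|\widehat{\chi_k}(\xi)|\le K$ for a.e. $\xi$ and all $k\ge0$, then*

$$
|||\Phi^n_\Omega(T_tf)-\Phi^n_\Omega(f)|||\le\frac{2\pi|t|K}{\sigma_n}\|f\|_2.
$$

*iii) Under the same condition,*

$$
|||\Phi^n_\Omega(T_tf)-T_t\Phi^n_\Omega(f)|||\le2\pi|t|K\,\big|1/\sigma_n-1\big|\,\|f\|_2.
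$$

*Proof.* See Appendix B. ∎

### B. Deformation sensitivity bound

Our main step shows that deformations are controlled by translations. It involves neither the network nor a bandwidth.

**Proposition 2.** *Let $\tau\in C^1(\mathbb R^d,\mathbb R^d)$ satisfy $\|D\tau\|_\infty\le\frac1{2d}$.*

*i) For every Borel function $u:\mathbb R^d\to[0,\infty]$,*

$$
\int u(x-\tau(x))\,\mathrm dx\le2^d\int u(x)\,\mathrm dx. \tag{8}
$$

*In particular, $F_\tau$ is a well-defined operator on $L^2$.*

*ii) If $\tau$ is bounded, then for every $f\in L^2$,*

$$
\|F_\tau f-f\|_2\le2^{d+1}\Delta(f,\|\tau\|_\infty). \tag{9}
$$

*Proof.* See Appendix C. ∎

Constant fields $\tau$ are allowed here. The worst error over all such deformations of amplitude at most $r$ therefore lies between $\Delta(f,r)$ and $2^{d+1}\Delta(f,r)$, for each individual signal $f$. Inserting (7) into (9) yields [2, Theorem 2].

**Theorem 2.** *There is a constant $C>0$, depending at most on $d$, with the following property. For every admissible $\Omega$, every $R>0$ and $f\in L^2_R$, every $\omega\in C(\mathbb R^d,\mathbb R)$, and every $\tau\in C^1(\mathbb R^d,\mathbb R^d)$ with $\|D\tau\|_\infty\le\frac1{2d}$,*

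$$
|||\Phi_\Omega(F_{\tau,\omega}f)-\Phi_\Omega(f)|||\le C\big(R\|\tau\|_\infty+\|\omega\|_\infty\big)\|f\|_2. \tag{10}
$$

*Proof.* See Appendix D. ∎

The proof gives $C=2^{d+2}\pi$. The statement in [2] leaves $C$ unspecified, and the proof there produces $C=\max\{2\|\nabla\eta\|_1,4\pi\|\eta\|_1\}$ for a Schwartz function $\eta$ with $\widehat\eta=1$ on $B(0,1)$. That value is at least $4\pi$, since $\|\eta\|_1\ge\widehat\eta(0)=1$. For readers interested in constants, Appendix E shows that a variant of our argument gives $C=4\pi$ in every dimension. It is not needed for Theorem 2.

In [2, Definition 5], a class $\mathcal C\subseteq L^2$ is called *deformation-insensitive* if, for some $\alpha,\beta,C>0$,

$$
\|F_{\tau,\omega}f-f\|_2\le C\big(\|\tau\|_\infty^\alpha+\|\omega\|_\infty^\beta\big)
$$

for all $f\in\mathcal C$ and all $\tau,\omega$ as in Theorem 2. This property can be tested on translations alone.

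**Corollary 1.** *A class $\mathcal C\subseteq L^2$ is deformation-insensitive if and only if it is bounded in $L^2$ and there are $\alpha,C'>0$ such that $\|T_tf-f\|_2\le C'|t|^\alpha$ for all $f\in\mathcal C$ and $t\in\mathbb R^d$.*

*Proof.* See Appendix D. ∎

## V. Final remarks and outlook

The proof of (9) uses the field $\tau$ only through its amplitude and the inequality (8). If $\tau$ is merely bounded and Borel, and (8) holds with a constant $J$ in place of $2^d$, the same lines give

$$
\|F_\tau f-f\|_2^2\le2^{d+1}(1+J)\,\Delta(f,\|\tau\|_\infty)^2.
$$

Theorem 2 thus extends, with $C$ depending on $d$ and $J$, to discontinuous deformations such as local permutations of pixels.

This also shows that averaging asks strictly less of $\tau$ than the argument based on (3). Let $x\mapsto x-\tau(x)$ reflect each cell of a cubic grid through its center. Then $J=1$, whereas the intermediate map $x\mapsto x-\tau(x)/2$ collapses every cell to a point, so no change of variables is available for it.

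Like all bounds obtained through (5), ours come from the regularity of the input. Stability produced by the filters themselves, as studied in [1], [6], is a different question that this method does not address.

## Appendix A. Proof of Proposition 1

Let $u,v\in L^2$ and $n\in\mathbb N$. Since $D_n$ is unitary, $\|U_n[\lambda]u-U_n[\lambda]v\|_2\le L_nR_n\|(u-v)*g_\lambda\|_2$. By (4) and admissibility,

$$
\|(u-v)*\chi_{n-1}\|_2^2+\sum_{\lambda\in\Lambda_n}\|U_n[\lambda]u-U_n[\lambda]v\|_2^2\le\max\{1,L_n^2R_n^2\}B_n\|u-v\|_2^2\le\|u-v\|_2^2. \tag{11}
$$

For $N\ge0$, define

$$
E_N:=\sum_{n=0}^{N-1}|||\Phi^n_\Omega(f)-\Phi^n_\Omega(h)|||^2+\sum_{q\in\Lambda_1^N}\|U[q]f-U[q]h\|_2^2.
$$

Apply (11) with $n=N+1$, $u=U[q]f$, and $v=U[q]h$, and sum over $q\in\Lambda_1^N$. This gives $E_{N+1}\le E_N$, so $E_N\le E_0=\|f-h\|_2^2$ for all $N$.

Keeping only the first sum and letting $N\to\infty$ proves (5). Since $U[q]0=0$, the choice $h=0$ yields $|||\Phi_\Omega(f)|||\le\|f\|_2$ from the first sum and (6) from the second. ∎

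## Appendix B. Proof of Theorem 1

Translations commute with convolutions, with $M_n$, and with $P_n$, while $D_nT_t=T_{t/S_n}D_n$. Hence $U_n[\lambda]T_t=T_{t/S_n}U_n[\lambda]$. Iterating along a path and convolving with $\chi_n$ proves i).

Next, apply (7) to $u=(U[q]f)*\chi_n$, for which $|\xi||\widehat u(\xi)|\le K|\widehat{U[q]f}(\xi)|$ a.e. Summing over $q\in\Lambda_1^n$ and using (6), we obtain

$$
|||T_s\Phi_\Omega^n(f)-\Phi_\Omega^n(f)|||\le2\pi|s|K\|f\|_2,\qquad s\in\mathbb R^d.
$$

In view of i), the choice $s=t/\sigma_n$ gives ii). The choice $s=t/\sigma_n-t$, followed by the isometry $T_t$, gives iii). ∎

## Appendix C. Proof of Proposition 2

Write $\varphi(x):=x-\tau(x)$.

We start with i). The mean value theorem, applied to each component of $\tau$, gives $|\tau(x)-\tau(y)|_\infty\le\frac12|x-y|_\infty$. Therefore

$$
|x-y|_\infty\le2\,|\varphi(x)-\varphi(y)|_\infty. \tag{12}
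$$

The preimage under $\varphi$ of a cube of side $\ell$ thus lies in a cube of side $2\ell$. By definition, $\mu(A)$ is the infimum of the total volumes of countable covers of $A$ by cubes [11, Ch. 1]. It follows that $\mu(\varphi^{-1}(A))\le2^d\mu(A)$ for every Borel set $A$.

Taking $A=\{u>s\}$ and integrating over $s>0$ proves (8). In particular, null sets have null preimages and $\|F_\tau f\|_2^2\le2^d\|f\|_2^2$, so $F_\tau$ is well defined on $L^2$.

We turn to ii). Let $r:=\|\tau\|_\infty$, which we may assume positive. Set $b:=\mu(B(0,r))$ and

$$
V(x):=\int_{B(x,r)}|f(z)-f(x)|^2\,\mathrm dz.
$$

Writing $z=x-t$, we see from Tonelli's theorem that $V$ is Borel and

$$
\int V(x)\,\mathrm dx=\int_{B(0,r)}\|T_tf-f\|_2^2\,\mathrm dt\le b\,\Delta(f,r)^2. \tag{13}
$$

If $|x-y|\le r$, the ball of radius $r/2$ centered at $(x+y)/2$ has measure $2^{-d}b$ and lies in both $B(x,r)$ and $B(y,r)$. Integrating

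$$
|f(y)-f(x)|^2\le2|f(z)-f(x)|^2+2|f(z)-f(y)|^2
$$

over $z$ in that ball gives

$$
2^{-d}b\,|f(y)-f(x)|^2\le2V(x)+2V(y). \tag{14}
$$

Now put $y=\varphi(x)$ and integrate over $x$. By (8) with $u=V$, followed by (13),

$$
\|F_\tau f-f\|_2^2\le2^{d+1}(1+2^d)\,\Delta(f,r)^2\le4^{d+1}\Delta(f,r)^2. \qquad∎
$$

## Appendix D. Proofs of Theorem 2 and Corollary 1

By Proposition 2 i), $F_{\tau,\omega}f\in L^2$. We may assume that $\tau$ and $\omega$ are bounded, as otherwise there is nothing to prove. The identity

$$
F_{\tau,\omega}f-f=e^{2\pi i\omega}(F_\tau f-f)+(e^{2\pi i\omega}-1)f
$$

and (9) give, for every $f\in L^2$,

$$
\|F_{\tau,\omega}f-f\|_2\le\|F_\tau f-f\|_2+2\pi\|\omega\|_\infty\|f\|_2\le2^{d+1}\Delta(f,\|\tau\|_\infty)+2\pi\|\omega\|_\infty\|f\|_2. \tag{15}
$$

For $f\in L^2_R$, estimate (7) gives $\Delta(f,r)\le2\pi Rr\|f\|_2$. Together with (5) and (15), this proves Theorem 2 with $C=2^{d+2}\pi$. ∎

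In Corollary 1, sufficiency follows from (15), with $\beta=1$. For necessity, the constant pair $(\tau,\omega)=(0,\frac12)$ gives $F_{\tau,\omega}f=-f$ and hence a uniform bound on $\|f\|_2$. The constant pair $(t,0)$ gives the bound on translations. ∎

## Appendix E. A dimension-free constant

This optional appendix proves (10) with $C=4\pi$ by refining both steps of Appendix C. (The argument based on (3) also yields an absolute constant.)

First, (8) holds with $2$ in place of $2^d$, as in [2]. Indeed, the matrix $A=D\tau(x)$ has spectral radius at most $\frac12$ and satisfies $|\operatorname{tr}A^k|\le2^{-k}$. Hence, as in [3],

$$
\det(I-A)=\exp\Big(-\sum_{k\ge1}\frac{\operatorname{tr}A^k}{k}\Big)\ge\exp\Big(-\sum_{k\ge1}\frac{2^{-k}}k\Big)=\frac12.
$$

Since $\varphi$ is injective by (12), the change-of-variables theorem gives the claim.

Second, let $0<r=\|\tau\|_\infty<\infty$ and replace the ball by the centered Gaussian density $G$ with covariance $(r/2)^2I$. Set

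$$
W(x)^2:=\int G(z-x)\,|f(z)-f(x)|^2\,\mathrm dz.
$$

For $|x-y|\le r$, the weight $w(z):=\sqrt{G(z-x)G(z-y)}$ has integral $e^{-|x-y|^2/(2r^2)}\ge e^{-1/2}$. Integrating $|f(y)-f(x)|\le|f(z)-f(x)|+|f(z)-f(y)|$ against $w$ and applying the Cauchy–Schwarz inequality yields

$$
|f(y)-f(x)|\le\sqrt e\,\big(W(x)+W(y)\big).
$$

With $y=\varphi(x)$, we obtain $\|F_\tau f-f\|_2\le\sqrt e\,(1+\sqrt2)\|W\|_2\le4\|W\|_2$.

Finally, $\int G(t)\langle t,\xi\rangle^2\,\mathrm dt=r^2|\xi|^2/4$. For $f\in L^2_R$, the first inequality in (7) therefore gives

$$
\|W\|_2^2=\int G(t)\,\|T_tf-f\|_2^2\,\mathrm dt\le\pi^2r^2R^2\|f\|_2^2.
$$

Thus $\|F_\tau f-f\|_2\le4\pi Rr\|f\|_2$. The first inequality in (15) and (5) complete the proof. ∎
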